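\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sX}{\mathscr X}
\newcommand{\sU}{\mathscr U}
\newcommand{\sD}{\mathscr D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Grain boundary motion with thermal grooving]{Existence and uniqueness for Mullins' model of grain boundary motion with thermal grooving}
\author{Claude}
\date{Autonomous unpublished manuscript}

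\begin{document}

\begin{abstract}
We consider Mullins' model of a polycrystal whose free surfaces move by surface diffusion and whose grain boundaries move by mean curvature, the two laws being coupled at triple junctions. We show that, in every dimension, each smooth configuration satisfying the junction conditions generates a classical solution for a short time, and that this solution is unique up to reparametrization.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a family of hypersurfaces $\Gamma_i(t)\subset\R^d$, $i\in I=I_s\cup I_g$, $d\ge2$, which evolve according to
\begin{equation}\label{eq:flow}
V_i=m_i\Delta_{\Gamma_i}\mu_i\quad\text{for }i\in I_s,\qquad
V_i=-m_i\mu_i\quad\text{for }i\in I_g,\qquad \mu_i:=\sigma_iH_i .
\end{equation}
Here $V_i$ is the velocity in the direction of the unit normal $\nu_i$ and $H_i=\dv_{\Gamma_i}\nu_i$ is the mean curvature. The surface tensions $\sigma_i$ and the mobilities $m_i$ are positive constants.

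At each time the hypersurfaces form a \emph{polycrystal}. By this we mean a finite family of smooth, compact, connected, oriented and embedded hypersurfaces, called sheets, which meet only along their boundaries and have the following two properties. First, each connected component of $\bigcup_i\pa\Gamma_i$, called a \emph{junction}, is a boundary component of exactly three sheets. Second, the sheets with $i\in I_s$, the \emph{free surfaces}, make up the boundary of a bounded Lipschitz open set and carry its outer normal. The sheets with $i\in I_g$ are the \emph{grain boundaries}. Thus a junction joins either three grain boundaries, or two free surfaces $\Gamma_1,\Gamma_2$ and a grain boundary $\Gamma_3$. In the latter case it is called a \emph{groove}.

Let $\eta_i$ be the outer unit conormal of $\Gamma_i$. At every junction we impose Herring's balance of forces
\begin{equation}\label{eq:herring}
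\sigma_1\eta_1+\sigma_2\eta_2+\sigma_3\eta_3=0,
\end{equation}
and we assume throughout that the three tensions satisfy the strict triangle inequalities. At every groove we also impose continuity of the chemical potential and balance of the mass flux,
\begin{equation}\label{eq:groove}
\mu_1=\mu_2,\qquad m_1\pa_{\eta_1}\mu_1+m_2\pa_{\eta_2}\mu_2=0 .
\end{equation}
The flow preserves the volume of the solid and decreases the energy $\sum_i\sigma_i\mathcal H^{d-1}(\Gamma_i)$.

Mullins introduced the two laws in \eqref{eq:flow} in \cite{Mu56,Mu57}, and coupled them in \cite{Mu58} to explain how thermal grooves slow down a moving grain boundary. The system has become a standard description of grain growth in thin films and of sintering. Formally, it is a gradient flow for a metric which is of type $H^{-1}$ on the free surfaces and of type $L^2$ on the grain boundaries, cf.\ \cite{TaCa}. It also arises as a formal limit of a degenerate Allen--Cahn/Cahn--Hilliard system \cite{NC}. Travelling waves were constructed in \cite{KNV} and their stability was investigated in \cite{BPW}. Three dimensional computations can be found in \cite{BGN}.

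Short time existence is known when all sheets obey the same law. For mean curvature flow it is due to Bronsard and Reitich \cite{BR} in the plane, and to Freire \cite{Fr}, Depner, Garcke and Kohsaka \cite{DGK} and Schulze and White \cite{SW} in higher dimensions. For surface diffusion it is due to Garcke and Novick-Cohen \cite{GNC} in the plane and to Garcke and G\"o\ss wein \cite{GG} in higher dimensions.

For the coupled system the closest results are those of Pan and Wetton \cite{PW}, see also \cite{PW2}. They showed that the planar problem, linearized at three half-lines, is well posed, and they expected the same to hold for the nonlinear problem. More recently Golubkov, Novick-Cohen and Vaknin \cite{GNV} noted that existence, uniqueness and regularity had not been addressed for the axisymmetric system which they study, and worked under the assumption that a smooth solution exists. We know of no existence or uniqueness theorem for the nonlinear initial value problem with general data, even for $d=2$.

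The difficulty is that two parabolic scalings meet at a groove. Suppose that one looks for the free surfaces in the H\"older class $C^{k,k/4}$ and for the grain boundary in $C^{j,j/2}$. The position of the groove enters the parametrization of all three sheets at top order, so the two classes should have the same traces. Regularity in time then asks for $k=2j$. When $d\geq3$, regularity along the groove asks for $k=j$.

To state our results, we call \emph{solution} on $[0,T]$ starting from a polycrystal $\Gamma^0$ a family of maps $X_i\in C([0,T];C^1(\Gamma_i^0;\R^d))$, with $X_i(\cdot,0)=\mathrm{id}$, which has the following properties. The maps $X_i$ are smooth on $\Gamma^0_i\times(0,T]$ and agree on the junctions. Each $X_i(\cdot,t)$ is an embedding, and the images $\Gamma_i(t)$ form a polycrystal satisfying \eqref{eq:flow}--\eqref{eq:groove} for $t>0$. Finally,
\begin{equation}\label{eq:class}
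M(t):=1+\max_{i\in I}\big(\|\pa_tX_i(t)\|_{L^\infty}+\|X_i(t)\|_{C^2}\big)+\max_{i\in I_s}\|\nabla\mu_i(t)\|_{L^\infty}\in L^4(0,T).
\end{equation}
This last condition only restricts the behavior as $t\to0$.

\begin{theorem}\label{thm:ex}
Let $d\ge2$ and let $\Gamma^0$ be a polycrystal satisfying \eqref{eq:herring} and \eqref{eq:groove}. Then there exist $T>0$ and a solution $X$ on $[0,T]$ starting from $\Gamma^0$. Moreover, $X_i\in C([0,T];C^3)$ for $i\in I_s$, and
\begin{equation}\label{eq:rates}
M(t)\le Ct^{-1/8},\qquad \max_{i\in I}\|\pa_t\nabla X_i(t)\|_{L^\infty}\le Ct^{-5/8}.
\end{equation}
\end{theorem}

No compatibility condition is needed besides the junction conditions themselves. In particular, the three initial normal velocities at a junction need not come from a common velocity vector, as is required in the H\"older theories of \cite{DGK,GG}. Our second result is uniqueness in the geometric sense, with no constraint on the tangential motion.

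\begin{theorem}\label{thm:un}
Let $\Gamma^0$ be as in Theorem \ref{thm:ex}. If $X$ and $\tilde X$ are solutions on an interval $[0,T]$ starting from $\Gamma^0$, then $X_i(\Gamma_i^0,t)=\tilde X_i(\Gamma^0_i,t)$ for all $i\in I$ and $t\in[0,T]$.
\end{theorem}

The number of grains and pores, the topology of the sheets and the dihedral angles are arbitrary. We do not treat quadruple points, contact with a substrate, or initial data which violate the junction conditions.

\subsection{Overview of the proofs}
Let $\rho$ denote the frequency in time and $\xi$ the frequency along a groove. The boundary layers of the free surfaces have width $1/A$, and that of the grain boundary has width $1/B$, where
\[
A=\rho^{1/4}+\xi,\qquad B=\rho^{1/2}+\xi .
\]
We measure the heights of all three sheets with one and the same weight in $(\rho,\xi)$. A derivative costs a factor $A$ on a free surface and a factor $B$ on a grain boundary. In the variable transversal to the groove we use the supremum norm, so that nothing is lost in taking traces and the three trace spaces coincide.

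Weights with several scales are familiar from the Newton polygon method \cite{DK}. Ours are quotients of such weights, and we have to check that they behave well under multiplication (Lemma \ref{lem:product}). Proposition \ref{prop:linear} shows that the linearized system is an isomorphism in these spaces. The point there is to treat the ratio $A/B\in[0,1]$ as an independent parameter, and to give different weights to the two angle conditions. A contraction argument and Angenent's parameter trick \cite{An} then yield a solution near each junction. We join it to the rest of the sheets by Schwarz's method of overlapping domains.

Uniqueness is proved by an energy estimate. We measure the volume swept out between two solutions in $H^{-1}$ on the free surfaces and in $L^2$ on the grain boundaries. For a closed surface, this $H^{-1}$ distance and its interpolation with the gradient term coming from the area are used in \cite[Sections 2 and 3]{CFJK}. In our setting the two curvature terms add up to a difference of first variations of the total energy. This difference is coercive in a suitable parametrization, in which the three sheets are folded onto each other.

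\section{Preliminaries}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. The order of the equation on the sheet $i$ is denoted by $n_i$, so that $n_i=4$ for $i\in I_s$ and $n_i=2$ for $i\in I_g$. From now on $\nu_i$ and $\eta_i$ refer to $\Gamma^0$, while $\nu_i(X)$, $H_i(X)$, etc.\ are the quantities of a parametrized sheet pulled back to $\Gamma_i^0$.

Fix a junction $\gamma$ of $\Gamma^0$. It is a closed manifold of dimension $d-2$, and a point if $d=2$. Label its sheets $1,2,3$, where sheet $3$ is a grain boundary. For small $L$ we identify a neighborhood of $\gamma$ in each of them with $\gamma\times[0,L]$, using the geodesic distance $s$ from $\gamma$ and the nearest point $y\in\gamma$. We extend the conormal by $\eta_i=-\nabla s$ and set
\[
\Delta_0:=\pa_s^2+\Delta_\gamma .
\]
Then $\Delta_{\Gamma^0_i}-\Delta_0$ is the sum of $s$ times a second order operator and of a first order operator, both with smooth coefficients which do not depend on $L$. Let $Z_1,\dots,Z_d$ be the projections onto $T\gamma$ of the coordinate vectors of $\R^d$. The symbol $D^k$ stands for any product of $k$ of the vector fields $\pa_s,Z_1,\dots,Z_d$.

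The laws \eqref{eq:flow} do not depend on the orientation. In Sections 2--4 we orient the three sheets so that $\nu_i=\eta_i^\perp$ on $\gamma$, where $\perp$ is a rotation by $\pi/2$ in the normal planes of $\gamma$. At a groove this reverses exactly one of the free surfaces, so \eqref{eq:groove} becomes
\begin{equation}\label{eq:groove2}
\mu_1+\mu_2=0,\qquad m_1\pa_{\eta_1}\mu_1=m_2\pa_{\eta_2}\mu_2 .
\end{equation}
By \eqref{eq:herring}, three numbers $u_i$ are of the form $u_i=p\cdot\nu_i$, with $p$ normal to $\gamma$, if and only if $\sum_i\sigma_iu_i=0$. In that case $p\cdot\eta_i=\sum_jc_{ij}u_j$, for constants $c_{ij}$ which depend only on the tensions and which we fix once and for all.

\subsection{The equations near a junction}
Let $\zeta(s)$ be a smooth cutoff which equals $1$ near $s=0$ and vanishes for $s\ge L/8$. As in \cite{DGK,GG}, we look for a solution of the form
\begin{equation}\label{eq:param}
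X_i=x+u_i\nu_i+\zeta q_i\eta_i,\qquad q_i(y,t):=\sum_jc_{ij}u_j(y,0,t).
\end{equation}
We write $U=(u_1,u_2,u_3)$ and $U_i=(u_i,q_i)$. The three maps agree on $\gamma$ if and only if $\sum_i\sigma_iu_i=0$ at $s=0$. If this holds and $X$ is $C^1$-close to the identity, then \eqref{eq:herring} holds if and only if
\begin{equation}\label{eq:angles}
\nu_1(X)\cdot\nu_2(X)=\nu_1\cdot\nu_2,\qquad \nu_1(X)\cdot\nu_3(X)=\nu_1\cdot\nu_3\qquad\text{at }s=0 .
\end{equation}
The \emph{junction problem} consists of \eqref{eq:flow} on $\gamma\times[0,L]$, of these three conditions, of \eqref{eq:groove2} if $\gamma$ is a groove, and of
\[
U|_{t=0}=0,\qquad (\pa_s^ku_i)_{k<n_i/2}=b_i\quad\text{at }s=L,
\]
for given Dirichlet data $b=(b_1,b_2,b_3)$.

The principal part $\cL U$ of this problem has the rows listed below. The last column names the space, defined in Section 3, in which the row will be measured. Its subscript is the \emph{order} of the row.
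\begin{equation}\label{eq:rows}
\begin{array}{llll}
(\mathrm E_i)& \pa_tu_i+m_i\sigma_i(-\Delta_0)^{n_i/2}u_i & \text{for }0\le s\le L, & \sX^i_{n_i},\\[2pt]
(\mathrm J_0)& \sigma_1u_1+\sigma_2u_2+\sigma_3u_3 & \text{at }s=0, & \sB_0,\\[2pt]
(\mathrm J_1)& \pa_su_1-\pa_su_2 & \text{at }s=0, & \sX^1_1,\\[2pt]
(\mathrm J_2)& \pa_su_1-\pa_su_3 & \text{at }s=0, & \sB_1,\\[2pt]
(\mathrm J_3)& \sigma_1\Delta_0u_1+\sigma_2\Delta_0u_2 & \text{at }s=0, & \sA_2,\\[2pt]
(\mathrm J_4)& m_1\sigma_1\pa_s\Delta_0u_1-m_2\sigma_2\pa_s\Delta_0u_2\quad & \text{at }s=0, & \sA_3,\\[2pt]
(\mathrm D_i)& \pa_s^ku_i,\quad k<n_i/2, & \text{at }s=L, & \sX^i_k.
\end{array}
\end{equation}
The rows $(\mathrm J_3)$ and $(\mathrm J_4)$ are omitted if $\gamma$ is not a groove.

An \emph{expression of order $k\ge1$} in a set of unknowns $v$ is a finite sum of terms
\begin{equation}\label{eq:expr}
a(y,s,v,Dv)\,D^{k_1}v\cdots D^{k_p}v,\qquad p\ge0,\quad k_l\ge2,\quad \sum_l(k_l-1)\le k-1,
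\end{equation}
where $a$ is smooth and is holomorphic in $(v,Dv)$ on a fixed complex neighborhood of the origin.

\begin{lemma}\label{lem:structure}
Apart from the initial condition, the junction problem can be written as
\begin{equation}\label{eq:system}
\cL U=\cF+\cR U+\cN(U),
\end{equation}
where the terms on the right have the following structure.
\begin{itemize}
\item[(i)] $\cF$ equals the initial normal velocity in $(\mathrm E_i)$, equals $b_i$ in $(\mathrm D_i)$, and vanishes in the other rows. Both $\cR$ and $\cN$ vanish in $(\mathrm J_0)$ and $(\mathrm D_i)$.
\item[(ii)] $\cR$ is linear. In each row it contains only spatial derivatives of order lower than that of the row, except for a term $sP_iu_i$ in $(\mathrm E_i)$, where $P_i$ is a spatial operator of order $n_i$ independent of $L$.
\item[(iii)] $\cN$ vanishes to second order at $U=0$. In a row of order $k$ it is an expression of order $k$, to which terms $a(y,s,U_i,DU_i)\pa_tU_i$ are added in $(\mathrm E_i)$.
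\item[(iv)] The row $(\mathrm E_i)$ involves only $U_i$. The rows $(\mathrm J_1)$, $(\mathrm J_3)$ and $(\mathrm J_4)$ involve only $U_1$ and $U_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The normal, the conormal and the metric of $X_i$ are expressions of order $1$ in $U_i$, and a derivative of an expression of order $k$ has order $k+1$. Hence $H_i(X)$, its conormal derivative and its Laplacian have orders $2$, $3$ and $4$. Moreover $V_i=\pa_tX_i\cdot\nu_i(X)$. We expand each equation at $U=0$ and collect the terms beyond the linear ones in $\cN$. This gives (iii) and (iv). It also gives (i), because $\Gamma^0$ satisfies the junction conditions.

For (ii) we use the classical formulas for a variation $u\nu+\tau$, with $\tau$ tangential:
\[
\delta V=\pa_tu,\qquad \delta\nu=-\nabla u+\nabla_\tau\nu,\qquad \delta H=-\Delta u-|\nabla\nu|^2u+\tau\cdot\nabla H .
\]
The variations of the operators $\Delta$ and $\pa_\eta$, applied to the fixed function $H$, involve at most two derivatives of $(u,\tau)$. Finally, since $\eta_1\cdot\nu_j=-\eta_j\cdot\nu_1\neq0$ for $j=2,3$, we have
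\[
\delta(\nu_1\cdot\nu_j)=(\eta_1\cdot\nu_j)(\pa_su_1-\pa_su_j)+\text{terms of order zero}.
\]
It remains to replace $\Delta_{\Gamma_i^0}$ by $\Delta_0$ and to multiply the rows by nonzero constants.
\end{proof}

\subsection{Preliminary results}
Where $\zeta=0$, the sheet \eqref{eq:param} is a normal graph, and \eqref{eq:flow} is a scalar equation
\begin{equation}\label{eq:scalar}
\pa_tu+\langle a(x,u,\nabla u),\nabla^nu\rangle=f(x,u,\dots,\nabla^{n-1}u),\qquad u|_{t=0}=0,
\end{equation}
with $n\in\{2,4\}$ and smooth coefficients. It is uniformly parabolic as long as $|u|+|\nabla u|$ is small, which we always assume. The equation determines the formal Taylor series of $u$ at $t=0$. We call Dirichlet data $(\pa_s^ku)_{k<n/2}$ \emph{compatible} if they are smooth and have the corresponding Taylor series. The following facts are standard consequences of the linear Schauder and $L^2$ theory \cite{So}, by contraction and bootstrapping.

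\begin{lemma}\label{lem:classical}
Let $\Omega$ be a smooth compact manifold, possibly with boundary, and let $T_0>0$.
\begin{itemize}
\item[(i)] For compatible Dirichlet data on $\pa\Omega\times[0,T_0]$, equation \eqref{eq:scalar} has a smooth solution on $\Omega\times[0,T_1]$ for some $T_1>0$, and smooth solutions are unique. If the data range in a bounded subset of $C^\infty$, then $T_1$ can be fixed and the solutions range in a bounded subset of $C^\infty$.
\item[(ii)] Let $u$ solve \eqref{eq:scalar} with $\pa_tu,\nabla^nu\in L^2$, and let $u,\dots,\nabla^{n-1}u$ be H\"older continuous on $\Omega\times[0,T_0]$. Then $u$ is smooth on $\Omega'\times[0,T_0]$ for every compact $\Omega'\subset\Omega\setminus\pa\Omega$, with bounds which depend on $u$ only through these norms. It is also smooth up to any component of $\pa\Omega$ on which its Dirichlet data are compatible.
\end{itemize}
\end{lemma}

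We also need the inequalities
\begin{equation}\label{eq:interp}
\|f\|_{L^2(\pa\Omega)}^2\lesssim\|f\|_{L^2}\|f\|_{H^1},\qquad \|f\|_{L^2}^2\lesssim\|f\|_{H^{-1}}\|f\|_{H^1}\qquad\text{for }f\in H^1(\Omega),
\end{equation}
where $H^{-1}$ is the dual of $H^1_0(\Omega)$. The first is the usual trace inequality. For the second, take a cutoff $\chi$ which vanishes on $\pa\Omega$ and equals $1$ at distance at least $\delta$ from it. The trace inequality on parallel hypersurfaces gives $\int(1-\chi)f^2\lesssim\delta\|f\|_{L^2}\|f\|_{H^1}$, while $\int\chi f^2\lesssim\|f\|_{H^{-1}}(\|f\|_{H^1}+\delta^{-1}\|f\|_{L^2})$. Now let $\delta$ be a small multiple of $\|f\|_{L^2}/\|f\|_{H^1}$.

\section{Two-scale estimates}

\subsection{The function spaces}
Let $\Lambda\ge1$ be a large parameter. In this section the constants implied by $\lesssim$ do not depend on $\Lambda$ or $L$. For $\xi\in\{1,2,4,\dots\}$, let $\Pi_\xi$ be the spectral projection of $\sqrt{-\Delta_\gamma}$ on $(\xi/2,\xi]$, or on $[0,1]$ if $\xi=1$. We denote by $\hat f$ the Fourier transform in $t\in\R$, by $\tau$ the dual variable, and we set
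\[
\rho=\Lambda+|\tau|,\qquad A=\rho^{1/4}+\xi,\qquad B=\rho^{1/2}+\xi,\qquad \beta=\tfrac74,\qquad r=d+5 .
\]
For a weight $w(\rho,\xi)$ we consider the Banach space of distributions $f(y,s,t)$ which vanish for $t<0$, for which $\Pi_\xi\hat f$ is a function continuous in $s$, and for which
\[
\|f\|_w:=\sum_\xi\xi^r\int_\R w(\rho,\xi)\max_{0\le s\le L}\|\Pi_\xi\hat f(\cdot,s,\tau)\|_{L^2(\gamma)}\,d\tau<\infty .
\]
Truncation in $\xi$, one-sided mollification in $t$ and a cutoff at large times show that the elements with finite spectrum, smooth in $t$ and compactly supported in $t>0$, are dense.

We call this space $\sA_k$ if $w=B^\beta A^{-k}$, $0\le k\le4$, and $\sB_k$ if $w=B^{\beta-k}$, $0\le k\le2$. To treat both scales at once, we write $\sX_k$ for either of them, $n\in\{4,2\}$ for the corresponding order, and
\[
\Theta=\rho^{1/n}+\xi,\qquad w_k=B^\beta\Theta^{-k},\qquad 0\le k\le n .
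\]
The symbols $\sX^i_k$ and $\Theta_i$ refer to the choice $n=n_i$. Boundary data are identified with functions independent of $s$. Thus restriction to $s=0$ or $s=L$ does not increase any of the norms.

For $\xi\ge\xi'$ and $\rho\ge\rho'$ we have
\begin{equation}\label{eq:moderate}
\Big(\frac{\xi'}{\xi}\Big)^4\le\frac{w_k(\rho,\xi)}{w_k(\rho,\xi')}\le\Big(\frac{\xi}{\xi'}\Big)^2,\qquad
\frac{\rho'}{\rho}\le\frac{w_k(\rho,\xi)}{w_k(\rho',\xi)}\le\frac\rho{\rho'} .
\end{equation}
Since $r>4$, it follows that for every dyadic $\xi'$
\begin{equation}\label{eq:sum}
\sum_\xi\xi^rw_k(\rho,\xi)\min\{1,(\xi'/\xi)^{r+3}\}\lesssim(\xi')^rw_k(\rho,\xi').
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] We have $\sA_0=\sB_0$ and $\sA_1\subset\sB_1$. The inclusion $\sX_{k-1}\subset\sX_k$ has norm at most $\Lambda^{-1/4}$, and $\pa_t:\sX_0\to\sX_n$ is bounded.
\item[(ii)] The operators $Z_l:\sX_{k-1}\to\sX_k$ are bounded. Composition with a diffeomorphism of $\gamma$ is bounded on $\sX_k$. Multiplication by a smooth function $a(y,s)$ has norm $\lesssim\max_s\|a(\cdot,s)\|_{C^{r+3}}$.
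\item[(iii)] If $\psi\in C_c^\infty(\R)$, multiplication by $\psi(\Lambda t)$ is bounded on $\sX_k$, uniformly in $\Lambda$.
\item[(iv)] If $w\gtrsim\rho^\alpha\xi^{-4}$ with $0<\alpha<1$ and $\|f\|_w<\infty$, then $f$ is continuous and $|f|\lesssim t^\alpha\|f\|_w$ for $t\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) follows from $\Lambda^{1/4}\le A\le B$ and $\rho\le\Theta^n$. If an operator $\mathcal T$ maps $H^{j+e}(\gamma)$ to $H^j(\gamma)$ for $j=0$ and $j=r+3$, then
\[
\|\Pi_\xi \mathcal T\,\Pi_{\xi'}\|_{L^2\to L^2}\lesssim(\xi')^e\min\{1,(\xi'/\xi)^{r+3}\}.
\]
Together with \eqref{eq:sum} and $\xi\le\Theta$ this gives (ii). In (iii), $\hat f$ is convolved with $\Lambda^{-1}\hat\psi(\tau'/\Lambda)$, and by \eqref{eq:moderate} a shift by $\tau'$ changes the weight at most by the factor $1+|\tau'|/\Lambda$. For (iv) we use Fourier inversion, the Sobolev inequality $\|\Pi_\xi g\|_{L^\infty}\lesssim\xi^{d/2}\|\Pi_\xi g\|_{L^2}$, the bound $|e^{\mathrm i\tau t}-1|\le2|\tau t|^\alpha$, and the fact that $f$ vanishes for $t<0$.
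\end{proof}

The next lemma shows that these spaces are adapted to the terms \eqref{eq:expr}. Products are defined by continuous extension from the dense set described above.

\begin{lemma}\label{lem:product}
If $j,k\ge1$ and $l:=j+k-1\le n$, then $\|fg\|_{\sX_l}\lesssim\|f\|_{\sX_j}\|g\|_{\sX_k}$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\psi$ lie in the ranges of $\Pi_{\xi'}$ and $\Pi_{\xi''}$, with $\xi''\le\xi'$. By the Leibniz rule and the Sobolev inequality,
\[
\|\Pi_\xi(\varphi\psi)\|_{L^2}\lesssim\min\{1,(\xi'/\xi)^{r+3}\}(\xi'')^{d/2}\|\varphi\|_{L^2}\|\psi\|_{L^2}.
\]
Moreover $(\xi'')^{d/2}w_k(\rho,1)\le(\xi'')^rw_k(\rho,\xi'')$ by \eqref{eq:moderate}. We write $\widehat{fg}$ as a convolution in $\tau$, decompose both factors and use \eqref{eq:sum}. Since the statement is symmetric in $j$ and $k$, it is enough to prove that
\begin{equation}\label{eq:weight}
Q:=\frac{w_l(\rho,\xi)}{w_j(\rho',\xi)\,w_k(\rho'',1)}\lesssim1
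\end{equation}
for all $\xi$, where $\rho,\rho',\rho''$ correspond to frequencies $\tau=\tau'+\tau''$. The two largest of $\rho,\rho',\rho''$ are comparable. Writing $B',\Theta'$ for the values of $B,\Theta$ at $(\rho',\xi)$, we have
\[
Q\approx\Big(\frac B{B'}\Big)^\beta\,\frac{(\Theta')^j\,(\rho'')^{(k-1)/n}}{\Theta^l}\,(\rho'')^{\frac1n-\frac\beta2},
\]
and the last exponent is negative.

\emph{Case 1: $\rho''\lesssim\rho\approx\rho'$.} Here $B\approx B'$ and $(\rho'')^{1/n}\lesssim\Theta\approx\Theta'$, so \eqref{eq:weight} holds.

\emph{Case 2: $\rho'\lesssim\rho\approx\rho''$.} Since $\Theta'\lesssim\Theta$ and $j\ge1$,
\[
Q\lesssim(B/B')^\beta(\Theta'/\Theta)\,\rho^{\frac1n-\frac\beta2}.
\]
If $\xi\ge\rho^{1/2}$, then $B\approx B'$ and we are done. Otherwise $B\approx\rho^{1/2}$, $\Theta\ge\rho^{1/n}$ and $\Theta'\le B'$, whence $Q\lesssim(B')^{1-\beta}\le1$.

\emph{Case 3: $\rho\lesssim\rho'\approx\rho''$.} Put $x=\Theta'/\Theta$, so that $1\lesssim x\lesssim(\rho')^{1/n}$. We claim that $B'/B\gtrsim x^{n/2}$. For $n=2$ this is an identity. Let $n=4$. If $\xi\ge(\rho')^{1/4}$, then $x\approx1$ and the claim is clear. Otherwise it follows from $B'\gtrsim(\Theta')^2$ and $B\le\Theta^2$. Since $l\le n$ and $3/2\le\beta\le2$, we conclude that
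\[
Q\lesssim(B/B')^\beta x^l(\rho')^{\frac1n-\frac\beta2}\lesssim x^{n-\frac{n\beta}2}(\rho')^{\frac1n-\frac\beta2}\lesssim(\rho')^{1+\frac1n-\beta}\le1. \qedhere
\]
\end{proof}

\subsection{The linear problem}
Let $\sD$ be the product of the spaces listed in \eqref{eq:rows}, and let $\sU$ be the space of triples $U$ with
\[
\|U\|_{\sU}:=\sum_{i=1}^3\sum_{k=0}^{n_i}\|\pa_s^ku_i\|_{\sX^i_k}<\infty .
\]
Since $\sA_0=\sB_0$, the functions $q_i$ belong to both of these spaces. This is where the matching of the traces is used. By Lemma \ref{lem:basic} we obtain
\begin{equation}\label{eq:derivs}
\sum_{k\le n_i}\|D^kU_i\|_{\sX^i_k}+\|\pa_tU_i\|_{\sX^i_{n_i}}\lesssim\|U\|_\sU .
\end{equation}
We denote by $\cL_\Lambda$ the operator obtained from $\cL$ by replacing $\pa_t$ with $\pa_t+\Lambda$.

\begin{proposition}\label{prop:linear}
There is a constant $C_0$, independent of $L$, such that for $\Lambda>\Lambda_0(L)$ the operator $\cL_\Lambda:\sU\to\sD$ is an isomorphism and $\|\cL_\Lambda^{-1}\|\le C_0$.
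\end{proposition}

\begin{proof}
Replace $\pa_t$ in \eqref{eq:rows} by a number $\lambda$ with $\re\lambda\ge1$, and $-\Delta_\gamma$ by an eigenvalue $\kappa^2$. We obtain a boundary value problem for ordinary differential equations, with $\Delta_0=\pa_s^2-\kappa^2$. In Steps 1 and 2 we set $A=|\lambda|^{1/4}+\kappa$ and $B=|\lambda|^{1/2}+\kappa$.

On a grain boundary the decaying solutions are $ce^{-\omega s}$, where $\omega^2=\kappa^2+\lambda/(m_i\sigma_i)$. Thus $|\omega|\approx B$ and $|\arg\omega|\le\pi/4$. On a free surface the operator factors as
\[
m_i\sigma_i(\pa_s^2-\omega_+^2)(\pa_s^2-\omega_-^2),\qquad\omega_\pm^2=\kappa^2\pm\mathrm i\sqrt{\lambda/(m_i\sigma_i)},
\]
where $|\omega_\pm|\approx A$ and $|\arg\omega_\pm|\le3\pi/8$. The decaying solutions are those of $(\pa_s+\omega_+)(\pa_s+\omega_-)u=0$. We use $(u(0),u'(0)/A)$ as coordinates on this two dimensional space. Finally, we divide each boundary row by $A^k$ if it is measured in $\sA_k$, and by $B^k$ if it is measured in $\sB_k$.

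\emph{Step 1: the conditions at $s=0$.} We claim that the normalized rows $(\mathrm J)$, applied to decaying solutions, form a matrix with uniformly bounded inverse.

Consider a groove. We rescale $s$ by $A$, and keep the names $\lambda,\kappa$ for $\lambda/A^4,\kappa/A$. The matrix is then a continuous function of $\lambda$, $\kappa$, $z=\omega/B$ and $\eps=A/B$. These parameters lie in the compact set
\[
\re\lambda\ge0,\quad\kappa\ge0,\quad|\lambda|^{1/4}+\kappa=1,\qquad C^{-1}\le|z|\le C,\quad|\arg z|\le\tfrac\pi4,\qquad0\le\eps\le1 .
\]
It is therefore enough to prove injectivity at every point of this set.

Let $(u_1,u_2,c)$ be in the kernel and put $h_i=-\sigma_i\Delta_0u_i$ for $i=1,2$. Then $\lambda u_i=m_i\Delta_0h_i$ on $(0,\infty)$, and at $s=0$
\[
\sigma_1u_1+\sigma_2u_2=-\sigma_3c,\quad u_1'=u_2',\quad\eps u_1'+zc=0,\quad h_1+h_2=0,\quad m_1h_1'=m_2h_2'.
\]
Integration by parts and the first three conditions give
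\[
\mathcal Q:=\sum_{i=1}^2\int_0^\infty u_i\bar h_i\,ds=\sum_{i=1}^2\sigma_i\int_0^\infty\big(|u_i'|^2+\kappa^2|u_i|^2\big)ds+\frac{\sigma_3\eps}{z}|u_1'(0)|^2 .
\]
The equation and the last two conditions give
\[
\lambda\mathcal Q=-\sum_{i=1}^2m_i\int_0^\infty\big(|h_i'|^2+\kappa^2|h_i|^2\big)ds .
\]
The number $\mathcal Q$ lies in the sector $|\arg|\le\pi/4$, so $\lambda\mathcal Q$ lies in the sector $|\arg|\le3\pi/4$ and cannot be negative. Hence $h_i'=0$, and $h_i=0$ because $h_i$ decays. Then $\mathcal Q=0$. Taking the real part we find $u_1=u_2=0$, and finally $c=0$.

If $\gamma$ joins three grain boundaries, then $u_i=c_ie^{-\omega_is}$. With $z_i=\omega_i/B$, the conditions read $\sum_i\sigma_ic_i=0$ and $z_1c_1=z_2c_2=z_3c_3$. They force $c_i=0$, since $\re\sum_i\sigma_i/z_i>0$, and we conclude by compactness as before.

\emph{Step 2: the interval $[0,L]$.} Let $f_i$ be the right-hand side of $(\mathrm E_i)$, extended by zero. We obtain a particular solution by convolving $f_i/(m_i\sigma_i)$ with $e^{-\omega|s|}/(2\omega)$, or successively with $e^{-\omega_\pm|s|}/(2\omega_\pm)$. Its $k$-th derivative is bounded by $C\Theta_i^{k-n_i}\max|f_i|$ for $k\le n_i$. Since $A\le B$, its contribution to every normalized boundary row is bounded by $C\Theta_i^{-n_i}\max|f_i|$.

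Every other solution differs from this one by a homogeneous solution decaying away from $s=0$ and a homogeneous solution decaying away from $s=L$. Up to an error $O(e^{-AL/C})$, the normalized boundary matrix is block diagonal. One block is the matrix of Step 1 and the other is the identity, up to signs. Hence the problem is uniquely solvable for $\re\lambda\ge\Lambda_0(L)$, and
\begin{equation}\label{eq:ode}
\sum_i\sum_{k\le n_i}\Theta_i^{-k}\max_s|\pa_s^ku_i|\lesssim\sum_i\Theta_i^{-n_i}\max_s|f_i|+|g|,
\end{equation}
where $g$ is the vector of normalized boundary data.

\emph{Step 3: conclusion.} Let $\lambda=\Lambda+\mathrm i\tau$, and let $\kappa$ range over the spectral interval of $\Pi_\xi$. Then the present $A$ and $B$ are comparable to those in the definition of the norms. The exponential bounds on the kernels in Step 2 and the bound on the inverse boundary matrix are uniform in $\kappa$. By Parseval's identity they hold in the operator norm on the range of $\Pi_\xi$. Therefore \eqref{eq:ode} remains true for data in this range, with absolute values replaced by norms in $L^2(\gamma)$. We multiply by $\xi^rB^\beta$, integrate in $\tau$ and sum over $\xi$, and obtain the required estimate.

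For fixed $\kappa$, the solution operator is holomorphic and polynomially bounded in $\re\lambda>\Lambda_0$. By the Paley--Wiener theorem and by density, the solution vanishes for $t<0$.
\end{proof}

\section{Regularity estimates near a junction}

We now solve the nonlinear junction problem. Set $\ell=r+7$.

\begin{proposition}\label{prop:junction}
If $L$ is small enough, then for every $K_0$ there exist $T_0,C>0$ with the following property. Let $\|b\|_{C^\ell(\gamma\times[0,2])}\le K_0$ and $b|_{t=0}=0$. Then the junction problem has a solution $U$ on $[0,T_0]$ such that
\begin{equation}\label{eq:bounds}
|D^kU_i|\le Ct^{\frac78-\frac k{n_i}}\quad(k\le n_i),\qquad|\pa_tD^kU_i|\le Ct^{-\frac18-\frac k{n_i}}\quad(k<n_i),
\end{equation}
all these derivatives being continuous for $t>0$. The map $b\mapsto U$ is continuous from $C^\ell$ to $C^0$. If $b$ is smooth, then $U$ is smooth on $\gamma\times[0,L]\times(0,T_0]$.
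\end{proposition}

\begin{proof}
\emph{Step 1: contraction.} Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and set $e_\pm(t)=\chi(\Lambda t)e^{\pm\Lambda t}$. We extend $\cF$ by zero to $t<0$ and look for $W\in\sU$ such that
\begin{equation}\label{eq:fixed}
\cL_\Lambda W=e_-\big[\cF+\cR(e_+W)+\cN(e_+W)\big].
\end{equation}
Then $U=e_+W$ solves \eqref{eq:system} for $t<1/\Lambda$. By Lemma \ref{lem:basic}(iii), multiplication by $e_\pm$ is bounded uniformly in $\Lambda$ and $L$.

The Fourier transform of $e_-\mathbf 1_{t>0}$ is $O(\rho^{-1})$. Since $b|_{t=0}=0$, that of $e_-\mathbf 1_{t>0}b$ is $O(\rho^{-2}\|b\|_{C^{r+5}})$ in $C^{r+3}(\gamma)$. Moreover $w_n\lesssim\rho^{-1/8}\xi^2$ and $w_0\lesssim\rho^{7/8}\xi^2$. It follows that
\begin{equation}\label{eq:data}
\|e_-\cF\|_\sD\lesssim(1+K_0)\int_\R\rho^{-9/8}d\tau\lesssim(1+K_0)\Lambda^{-1/8}.
\end{equation}

By Lemma \ref{lem:structure}(iv), the rows of $\cR$ and $\cN$ which are measured in the scale $\sA$ involve $U_i$ only for free surfaces. Hence \eqref{eq:derivs} controls all their entries in that scale. For $(\mathrm J_2)$ we use the inclusion $\sA_1\subset\sB_1$. Lemma \ref{lem:structure}(ii) and Lemma \ref{lem:basic} now give
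\[
\|\cR\|_{\sU\to\sD}\le CL+C(L)\Lambda^{-1/4}.
\]

By Lemma \ref{lem:product}, $\sX_1$ is a Banach algebra, uniformly in $\Lambda$. We expand a coefficient $a$ of \eqref{eq:expr} in powers of $(v,Dv)$, and bound the Taylor coefficients by Cauchy's estimates and Lemma \ref{lem:basic}(ii). This shows that $U\mapsto a-a(y,s,0,0)$ is analytic from a neighborhood of $0$ in $\sU$ to $\sX_1$. Repeated use of Lemma \ref{lem:product} then places each nonlinear term of order $k$ in $\sX_k$, and each term $a\,\pa_tU_i$ in $\sX^i_{n_i}$. Thus $\cN:\sU\to\sD$ is analytic on a ball whose radius does not depend on $\Lambda$, and on that ball
\[
\cN(0)=0,\qquad\|\cN'(U)\|_{\sU\to\sD}\le C(L)\|U\|_\sU .
\]

We choose first $L$ small, then a small radius $R=R(L)$, and finally $\Lambda$ large depending on $L$ and $K_0$. By Proposition \ref{prop:linear} and \eqref{eq:data}, applying $\cL_\Lambda^{-1}$ to the right-hand side of \eqref{eq:fixed} defines a $\frac12$-contraction of the ball of radius $R$ in $\sU$. Its fixed point $W$ depends Lipschitz continuously on $b$. From now on $\Lambda$ is fixed, and constants may depend on it.

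\emph{Step 2: derivatives in $t$ and $y$.} We use the parameter trick of \cite{An}. Let $\phi_\theta$, $\theta\in\R^p$, be the composition of the flows of $Z_{l_1},\dots,Z_{l_p}$ at the times $\theta_1,\dots,\theta_p$. For $(\alpha,\theta)$ near $(1,0)$ put
\[
W^{\alpha,\theta}(y,s,t)=W(\phi_\theta(y),s,\alpha t).
\]
These substitutions are uniformly bounded on $\sU$ by \eqref{eq:moderate} and Lemma \ref{lem:basic}(ii). By density, $W^{\alpha,\theta}\to W$ in $\sU$ as $(\alpha,\theta)\to(1,0)$.

The change of variables turns \eqref{eq:fixed} into an equation $\mathcal G(\alpha,\theta,W^{\alpha,\theta})=0$. In it the coefficients, the cutoffs and the data are composed with the change of variables, and $\pa_t$ and $Z_l$ are replaced by their pull-backs. The function $\mathbf 1_{t>0}$ is unchanged. The estimates of Step 1 show that $\mathcal G$ is smooth, with values in $\sD$, if $b$ is smooth. If $b$ is only of class $C^\ell$, they show that $\mathcal G(\cdot,0,\cdot)$ is of class $C^1$. In both cases $\pa_W\mathcal G(1,0,W)$ has an inverse of norm at most $2C_0$.

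Hence $W^{\alpha,\theta}$ is the branch given by the implicit function theorem, and we may differentiate it with respect to the parameters. We obtain $\|t\pa_tW\|_\sU\le C(K_0)$. If $b$ is smooth, we also obtain $(t\pa_t)^jZ_{l_1}\cdots Z_{l_p}W\in\sU$ for all $j$ and $l_1,\dots,l_p$. The same holds for $U=e_+W$.

\emph{Step 3: pointwise bounds.} Let $f=D^kU_i$. If $k<n_i$, we apply Lemma \ref{lem:basic}(iv) to $f$ and $t\pa_tf$ with the exponent $\frac78-\frac k{n_i}$, and obtain \eqref{eq:bounds}. Let $k=n_i$. Since $f$ has compact support in time, both $tf$ and $\pa_t(tf)=f+t\pa_tf$ belong to $\sX^i_{n_i}$. Therefore $tf$ has finite norm for the weight $\rho w_{n_i}\gtrsim\rho^{7/8}\xi^{-4}$. Thus $tf$ is continuous and $|tf|\lesssim t^{7/8}$, which completes the proof of \eqref{eq:bounds}.

Each term of $\cN$ has at most one factor of top order. After multiplication by $t$ it is therefore an ordinary product of continuous functions. Hence \eqref{eq:system} holds pointwise for $0<t<1/\Lambda$. We choose $T_0<1/\Lambda$ so small that $X$ is $C^1$-close to the identity on $[0,T_0]$.

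Finally let $b$ be smooth. The same argument shows that all derivatives in $(y,t)$ of $\pa_s^ku_i$, $k\le n_i$, are continuous for $t>0$. In particular $q_i$ is smooth. Equation $(\mathrm E_i)$ can be solved for $\pa_s^{n_i}u_i$, because the coefficient of this derivative is close to $\pm m_i\sigma_i$. Smoothness in $s$ follows by induction.
\end{proof}

\section{Proof of the main theorems}

\subsection{Existence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex}}]
Choose $L$ so small that the collars of the junctions are disjoint and Proposition \ref{prop:junction} applies to each of them. Let $\Omega_i$ be the sheet $\Gamma^0_i$ with the sets $\{s<L/2\}$ removed. For $s\ge L/8$ the flow is given by \eqref{eq:scalar}. By Borel's lemma we can fix compatible Dirichlet data $b_*$ on $\{s=L\}\times[0,2]$, for all junctions and sheets at once.

For $T\le1$, let $\mathcal K$ be the set of data $b$ on $\{s=L\}\times[0,T]$ such that $\|b-b_*\|_{C^\ell}\le1$ and all derivatives of $b-b_*$ of order at most $\ell$ vanish at $t=0$. It is a closed convex subset of $C^\ell$. We extend $b-b_*$ by zero to $t<0$, and then beyond $t=T$ by Seeley's linear extension operator \cite{Se}, which is bounded in every $C^k$. The extended data satisfy $\|b\|_{C^\ell}\le K_0$, with $K_0$ independent of $T$.

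Given $b\in\mathcal K$, let $U$ be the solution from Proposition \ref{prop:junction} at each junction. By \eqref{eq:bounds}, the derivatives of $u_i$ of order less than $n_i$ are H\"older continuous in time. They are also H\"older continuous in space, since
\[
\min\{t^{1/8},t^{-1/8}|x-x'|\}\le|x-x'|^{1/2}.
\]
Furthermore $\pa_tu_i$ and $\nabla^{n_i}u_i$ are square integrable. All these bounds are independent of $b$ and $T$. By Lemma \ref{lem:classical}(ii), the Dirichlet data of $u_i$ on $\{s=L/2\}\times[0,T_0]$ are compatible and range in a bounded subset of $C^\infty$.

Let $z_i$ be the solution of \eqref{eq:scalar} on $\Omega_i\times[0,T_1]$ with these data, given by Lemma \ref{lem:classical}(i). Let $b'$ be its Dirichlet data on $\{s=L\}$. Then $b'-b_*$ vanishes to infinite order at $t=0$, and it is bounded in $C^{\ell+1}$ independently of $b$ and $T\le T_1$. Hence $\|b'-b_*\|_{C^\ell}\le CT$ on $[0,T]$.

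For small $T$, the map $b\mapsto b'$ therefore sends $\mathcal K$ into a compact subset of $\mathcal K$. It is continuous, by the continuity of $b\mapsto U$, the uniform bounds and the uniqueness in Lemma \ref{lem:classical}(i). By Schauder's theorem it has a fixed point $b$.

The data $b=b'$ are smooth and compatible. By Lemma \ref{lem:classical}(ii), $u_i$ is smooth on $\gamma\times[L/2,L]\times[0,T]$. On this set $u_i$ and $z_i$ solve the same equation, with the same initial data and the same Dirichlet data at both ends. Hence they coincide, and together they define $u_i$ on the whole of $\Gamma_i^0$.

The maps \eqref{eq:param} are smooth for $t>0$ and satisfy \eqref{eq:flow}--\eqref{eq:groove}. The continuity at $t=0$ and the estimates \eqref{eq:rates} follow from \eqref{eq:bounds}. Finally, the sheets of $\Gamma^0$ meet at positive angles and $X\to\mathrm{id}$ in $C^1$. Thus the images form a polycrystal, after decreasing $T$ if necessary.
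\end{proof}

\subsection{A folded parametrization}
In \eqref{eq:param} the tangential displacement is a boundary value of $U$, so its $H^1$ norm is not controlled by that of $U$. For uniqueness we use instead the parametrization
\begin{equation}\label{eq:folded}
X_i=x+u_i\nu_i+\zeta(s)\sum_jc_{ij}u_j(y,s,t)\,\eta_i ,
\end{equation}
where the last term is present only in the collars. We now return to the original orientation of the sheets, which only changes the signs of the $c_{ij}$.

\begin{lemma}\label{lem:folded}
For small $t$, every solution can be reparametrized so that it has the form \eqref{eq:folded} and is still a solution. The bounds \eqref{eq:rates}, if they hold, are preserved.
\end{lemma}

\begin{proof}
Extend each $\Gamma_i^0$ slightly beyond its boundary, and extend $X_i-\mathrm{id}$ by Seeley's operator. For fixed $(y,s)$ in a collar and fixed $t$, let $x_i\in\Gamma_i^0$ be the point with coordinates $(y,s)$. Consider the $3d$ equations
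\[
X_i(\psi_i,t)=x_i+u_i\nu_i(x_i)+\zeta(s)\sum_jc_{ij}u_j\,\eta_i(x_i),\qquad i=1,2,3,
\]
for three points $\psi_i$ of the extended sheets and three numbers $u_i$. Outside the collars we use the single equation $X_i(\psi_i,t)=x+u_i\nu_i(x)$.

At $t=0$ we have the solution $\psi_i=x_i$, $u_i=0$. The linearization at this solution is invertible, because its normal components determine the variations of the $u_i$, and its tangential components then determine those of the $\psi_i$. Since $X\to\mathrm{id}$ in $C^1$, for small $t$ there is a unique nearby solution. It is smooth for $t>0$ and converges in $C^1$ to the trivial one as $t\to0$. Differentiating the equations, we find
\[
|\pa_tu|+|\nabla^2u|\lesssim M,\qquad|\pa_t\nabla u|\lesssim\|\pa_t\nabla X\|_{L^\infty}+M^2 .
\]

Let $s=0$. The moving junction is $C^1$-close to $\gamma$, so it meets the normal plane at $y$ in a point $X(y',t)=y+p$, with $y'\in\gamma$ near $y$. Then $\psi_i=y'$ and $u_i=p\cdot\nu_i$ solve the equations, and by uniqueness $\psi_i$ maps $\gamma$ to $\gamma$. Being $C^1$-close to the identity, $\psi_i$ is thus a diffeomorphism of $\Gamma^0_i$. The maps $X_i(\psi_i,t)$ have all the required properties.
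\end{proof}

\subsection{Uniqueness}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:un}}]
It is enough to show that every solution agrees for a short time with the one given by Theorem \ref{thm:ex}. Indeed, suppose that two solutions have the same images up to a time $t_0<T$. After composition with the inverses of their values at $t_0$, both are solutions starting from the polycrystal $\Gamma(t_0)$, which satisfies \eqref{eq:herring} and \eqref{eq:groove}. Hence they agree beyond $t_0$.

So let $X$ be the solution from Theorem \ref{thm:ex} and let $\tilde X$ be any other solution. We write both in the form \eqref{eq:folded} and denote by $M$ the sum of the two quantities \eqref{eq:class}. We take $t$ so small that both maps are $\eps$-close to the identity in $C^1$, where $\eps$ is a small constant. Put
\[
v_i=\tilde u_i-u_i,\qquad Y=\tilde X-X,\qquad X^\theta=X+\theta Y\quad(0\le\theta\le1).
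\]
Unless indicated otherwise, integrals and norms are taken over the disjoint union of the sheets $\Gamma_i^0$, and $\|\cdot\|$ is the $L^2$ norm. By \eqref{eq:folded},
\[
Y\cdot\nu=v,\qquad\|Y\|\lesssim\|v\|,\qquad\|Y\|_{H^1}\lesssim\|v\|_{H^1}.
\]
Let $J=J(\nabla X)$ be the Jacobian, $N=N(X)=J\nu(X)$, and $\mu=\sigma H(X)$. A tilde marks the same quantities for $\tilde X$.

\emph{Step 1: the swept volume.} Define
\[
\Phi:=\bar N\cdot Y,\qquad\bar N:=\int_0^1N(X^\theta)\,d\theta .
\]
Since $|\bar N-\nu|\lesssim\eps$ and $|\nabla\bar N|\lesssim M$, we have
\begin{equation}\label{eq:Phi}
\|\Phi\|\approx\|v\|,\qquad\|\Phi\|_{H^1}\lesssim\|v\|_{H^1}+M\|v\| .
\end{equation}
Choose positively oriented local coordinates on a sheet, with area element $\sqrt{g}$. Then $\sqrt g\,N(X)\cdot e=\det(e,\pa_1X,\dots,\pa_{d-1}X)$ for every $e\in\R^d$. By the antisymmetry of the determinant,
\begin{multline*}
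\pa_\theta\det(\pa_tX^\theta,\pa_1X^\theta,\dots,\pa_{d-1}X^\theta)-\pa_t\det(Y,\pa_1X^\theta,\dots,\pa_{d-1}X^\theta)\\
=\sum_k\pa_k\det(\pa_tX^\theta,\pa_1X^\theta,\dots,Y,\dots,\pa_{d-1}X^\theta),
\end{multline*}
where $Y$ takes the place of $\pa_kX^\theta$ on the right. Integration in $\theta$ yields
\begin{equation}\label{eq:kin}
\tilde N\cdot\pa_t\tilde X-N\cdot\pa_tX=\pa_t\Phi+\dv F,\qquad|F|\lesssim M|Y| .
\end{equation}
The flux of $F$ through a junction is given by the form $\int_0^1\det(\pa_tX^\theta,Y,dX^\theta,\dots,dX^\theta)\,d\theta$. Its restriction to the junction is the same for the three sheets. The two free surfaces at a groove induce opposite orientations on it, and therefore
\begin{equation}\label{eq:flux}
F_1\cdot\eta_1+F_2\cdot\eta_2=0\qquad\text{on every groove.}
\end{equation}

\emph{Step 2: coercivity.} The field $Y$ is single valued on the junctions. Hence, by \eqref{eq:herring}, the first variation formula for either solution has no boundary terms. Subtracting the two formulas we get
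\begin{equation}\label{eq:first}
\sum_i\sigma_i\int_{\Gamma_i^0}\int_0^1J''(\nabla X^\theta)[\nabla Y,\nabla Y]\,d\theta=\int(\tilde\mu\tilde N-\mu N)\cdot Y .
\end{equation}
At the identity the Hessian of the Jacobian is
\[
J''[\nabla Y,\nabla Y]=|(\nabla Y)^T\nu|^2+(\tr G)^2-\tr(G^2),
\]
where $G$ is the tangential part of $\nabla Y$. On each sheet $Y=v\nu+q\eta$ for a scalar function $q$. Thus $(\nabla Y)^T\nu=\nabla v+O(|Y|)$ and $G=\eta\otimes\nabla q+O(|Y|)$. The quantity $(\tr G)^2-\tr(G^2)$ vanishes on matrices of rank one. It follows that
\[
J''(\nabla X^\theta)[\nabla Y,\nabla Y]\ge|\nabla v|^2-C\eps|\nabla Y|^2-C|Y||\nabla Y|-C|Y|^2 .
\]
On the right-hand side of \eqref{eq:first} we use $|N-\bar N|+|\tilde N-\bar N|\lesssim|\nabla Y|$ and $|\mu|+|\tilde\mu|\lesssim M$. For $\eps$ small we obtain, with a constant $c>0$,
\begin{equation}\label{eq:coercive}
c\|v\|_{H^1}^2\le\int(\tilde\mu-\mu)\Phi+CM\|v\|\,\|v\|_{H^1}.
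\end{equation}

\emph{Step 3: the free surfaces.} Let $S=\bigcup_{i\in I_s}\Gamma^0_i$. Let $H^1(S)$ be the space of functions which are $H^1$ on each sheet and whose traces agree on the grooves. On $\Gamma^0_i$ put $K=m_iJ\,(\nabla X^T\nabla X)^{-1}$. By \eqref{eq:flow} and the flux condition in \eqref{eq:groove}, we have $\int_S\psi\,N\cdot\pa_tX=-\int_SK\nabla\mu\cdot\nabla\psi$ for all $\psi\in H^1(S)$, and similarly for $\tilde X$. Hence \eqref{eq:kin} and \eqref{eq:flux} give
\begin{equation}\label{eq:weak}
\int_S\psi\,\pa_t\Phi=\int_S\big(F-K\nabla(\tilde\mu-\mu)-(\tilde K-K)\nabla\tilde\mu\big)\cdot\nabla\psi .
\end{equation}
Taking $\psi$ locally constant, we see that $\Phi$ has zero mean on each component of $S$. So there is a unique $\varphi\in H^1(S)$, with zero mean on each component, such that
\[
\int_SK\nabla\varphi\cdot\nabla\psi=\int_S\Phi\psi\qquad\text{for all }\psi\in H^1(S).
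\]
Set $E_s:=\int_SK\nabla\varphi\cdot\nabla\varphi$. Then
\[
\tfrac12E_s'=\int_S\varphi\,\pa_t\Phi-\tfrac12\int_S\pa_tK\nabla\varphi\cdot\nabla\varphi .
\]
By the first condition in \eqref{eq:groove} we have $\tilde\mu-\mu\in H^1(S)$, so that $\int_SK\nabla(\tilde\mu-\mu)\cdot\nabla\varphi=\int_S(\tilde\mu-\mu)\Phi$. We take $\psi=\varphi$ in \eqref{eq:weak}, and use $|\tilde K-K|\lesssim|\nabla Y|$ and \eqref{eq:rates}. This gives
\begin{equation}\label{eq:Es}
\tfrac12E_s'+\int_S(\tilde\mu-\mu)\Phi\lesssim t^{-5/8}E_s+M\|v\|_{H^1}\sqrt{E_s}.
\end{equation}

\emph{Step 4: the grain boundaries.} For $i\in I_g$, the identity \eqref{eq:kin} reads
\[
\pa_t\Phi+\dv F=-m_iJ(\tilde\mu-\mu)-m_i(\tilde J-J)\tilde\mu .
\]
We multiply it by $\Phi/(m_iJ)$ and integrate the term $\dv F$ by parts. By the trace inequality in \eqref{eq:interp}, the boundary term is bounded by $CM\|v\|\|v\|_{H^1}$. For the remaining terms we use \eqref{eq:Phi}, $|\nabla J|\lesssim M$, $|\tilde J-J|\lesssim|\nabla Y|$ and \eqref{eq:rates}. With $E_g:=\sum_{i\in I_g}\int_{\Gamma_i^0}\Phi^2/(m_iJ)$ we obtain
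\begin{equation}\label{eq:Eg}
\tfrac12E_g'+\sum_{i\in I_g}\int_{\Gamma^0_i}(\tilde\mu-\mu)\Phi\lesssim t^{-5/8}E_g+M\|v\|\,\|v\|_{H^1}+M^2\|v\|^2 .
\end{equation}

\emph{Step 5: conclusion.} Let $E=E_s+E_g$. We add \eqref{eq:Es} and \eqref{eq:Eg}, and use \eqref{eq:coercive} and Young's inequality, to find
\begin{equation}\label{eq:almost}
E'+c\|v\|_{H^1}^2\le C(t^{-5/8}+M^2)E+CM^2\|v\|^2 .
\end{equation}
On each free surface $\|\Phi\|_{H^{-1}}\lesssim\sqrt E$, and on each grain boundary $\|\Phi\|_{L^2}\lesssim\sqrt E$. Thus \eqref{eq:interp} and \eqref{eq:Phi} imply
\[
\|v\|^2\lesssim E+\sqrt E\,\big(\|v\|_{H^1}+M\|v\|\big),\qquad\text{whence}\qquad\|v\|^2\lesssim M^2E+\sqrt E\,\|v\|_{H^1}.
\]
Inserting this into \eqref{eq:almost} and using Young's inequality once more, we arrive at
\[
E'\le C\big(t^{-5/8}+M^4\big)E .
\]
The coefficient is integrable by \eqref{eq:class}, and $E\lesssim\|v\|^2\to0$ as $t\to0$. Gronwall's lemma gives $E=0$. Hence $\Phi=0$ and $v=0$, that is, $\tilde X=X$.
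\end{proof}

\end{document}
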